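\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\def\T{\textup{T}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\fa{\mathfrak{a}}
\def\fm{\mathfrak{m}}
\def\fp{\mathfrak{p}}
\def\fq{\mathfrak{q}}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{A few random vertices make a graph determined by its generalized spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Xiang recently proved that almost all graphs are determined by their generalized
spectrum (DGS). We show that nearly all of the randomness in this theorem can be
removed. Let $G_0$ be any graph, and let $\mu(G_0)$ be the largest dimension of
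an eigenspace of its adjacency matrix over any field. Add $k$ vertices with
uniformly random neighborhoods, leaving $G_0$ unchanged, and let $n$ be the order
of the resulting graph. We prove that this graph is controllable and DGS with high
probability as soon as $k\ge\mu(G_0)+C\log^3n$, where $C$ is an absolute constant.
Nothing else is assumed about $G_0$. In the worst case the dependence on
$\mu(G_0)$ is optimal up to a logarithmic factor. The one-vertex graph $G_0$ gives
Xiang's theorem, with exceptional probability $\exp(-cn^{1/3})$. The main tool is
a structure theorem for eigenvectors that holds in all characteristics at once and
needs only $O(\log^3 n)$ random vertices.\\

\noindent\textbf{Keywords:} Generalized spectrum; Cospectral graphs; Controllable
graph; Random graph; Rational orthogonal matrix.\\

\noindent\textbf{Mathematics Subject Classification:} 05C50, 05C80
\end{abstract}

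\section{Introduction}

All graphs in this paper are simple. We write $A(G)$ for the adjacency matrix of
$G$, $e$ for the all-ones vector, and $J=ee^\T$. Two graphs are \emph{generalized
cospectral} if they have the same adjacency eigenvalues and so do their
complements. We call $G$ \emph{determined by its generalized spectrum}, or DGS, if
it is isomorphic to each graph that is generalized cospectral with it. The study
of this property starts from the following description.

\begin{theorem}[Johnson and Newman \cite{JN}]\label{jn}
Graphs $G$ and $G'$ of the same order are generalized cospectral exactly when some
orthogonal matrix $Q$ satisfies $Qe=e$ and $Q^\T A(G)Q=A(G')$.
\end{theorem}

A graph of order $n$ with adjacency matrix $A$ is \emph{controllable} if its walk
matrix $W=[e,Ae,\ldots,A^{n-1}e]$ is nonsingular. For such graphs the problem is
an arithmetic one.

\begin{theorem}[Wang and Xu \cite{WX}]\label{wx}
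If $G$ is controllable, then the matrix $Q$ in Theorem \ref{jn} is rational.
\end{theorem}

Wang \cite{W17} deduced that $G$ is DGS when $2^{-\lfloor n/2\rfloor}\det W$ is
odd and square-free. Wang, Liu and Wang \cite{WLW} extended Theorem \ref{wx} to
graphs with $\rank W=n-1$ and found a criterion for some of them. These criteria
require a very large integer to be square-free, which is hard to establish for a
family of graphs. Behind them lies the expectation, going back to van Dam and
Haemers \cite{vDH}, that spectral determination is the typical behavior. For the
generalized spectrum this was recently confirmed.

\begin{theorem}[Xiang \cite{X}]\label{xiang}
The random graph $G(n,1/2)$ is DGS with probability tending to $1$.
\end{theorem}

Theorem \ref{xiang} concerns a graph in which every edge is random. It gives no
information about graphs that have a large prescribed part. Our main result,
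Theorem \ref{main}, shows that the same conclusion holds when almost the whole
graph is prescribed. Let $\mu(G_0)$ denote the largest dimension of an eigenspace
of $A(G_0)$ over any field. We prove that \emph{every} graph $G_0$ becomes DGS,
with high probability, when $\mu(G_0)+O(\log^3n)$ or more random vertices are
added to it. Thus $O(\log^3n)$ random vertices suffice for any graph of bounded
multiplicities, whether it is sparse or dense, and however many cospectral mates
it has. The result concerns the generalized spectrum only. We do not settle
Haemers' conjecture that almost all graphs are determined by the adjacency
spectrum alone.

Our proof does not use Theorem \ref{xiang}, but its outline is taken from
\cite{X}. As there, the denominators of $Q$ are encoded in a $\Z[x]$-module (see
also \cite{LVW}). Large primes are treated by Seidel switching and vertex
deletion, and small primes by the character method of Wood \cite{Wood}. Following
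a finite list of primes while vertices are exposed is an idea of Nguyen and Wood
\cite{NW}. The new difficulty is that the random vertices are far too few to allow
a union bound over eigenvectors, or even over the relevant primes. We overcome it
with Lemma \ref{compress} and Proposition \ref{structure}. The latter is a
statement in the spirit of inverse Littlewood--Offord theory \cite{TV}.

Sec.~2 collects some tools. In Sec.~3 we state the main theorem and reduce it to
the case of small multiplicities. Sec.~4 describes the eigenvectors of a random
extension, and Sec.~5 completes the proof. The last section gives examples,
including one showing that the term $\mu(G_0)$ cannot be omitted.

\section{Preliminaries}

Logarithms are to base $2$, and $R=\Z[x]$. The distance from $t$ to the nearest
integer is $\|t\|$. A \emph{character} of a finite abelian group is a homomorphism
into $\Q/\Z$. A \emph{point} is a pair $(F,\lambda)$, where $F$ is
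$\overline{\Q}$ or some $\overline{\F}_p$ and $\lambda\in F$. Orthogonality always
refers to the bilinear form $y^\T z$. We begin with two facts from linear algebra.

\begin{lemma}\label{border}
Let $M$ be a symmetric matrix of nullity $\nu$ over a field, and let
$M'=\left(\begin{smallmatrix}M&b\\b^\T&c\end{smallmatrix}\right)$. Then $M'$ has
nullity at most $\nu+1$. If $b$ is not orthogonal to $\ker M$, then $M'$ has
nullity $\nu-1$.
\end{lemma}
\begin{proof}
The vectors of $\ker M'$ with last entry zero correspond to
$\ker M\cap b^\perp$. If $b\notin(\ker M)^\perp=\operatorname{im}M$, then
$\ker M'$ has no other vectors.
\end{proof}

\begin{lemma}[Odlyzko \cite{Od}]\label{odl}
Over any field, a uniformly random $(0,1)$-vector is orthogonal to a given
subspace of dimension $\nu$ with probability at most $2^{-\nu}$.
\end{lemma}

For a symmetric integral matrix $M$, call a point $(\overline{\F}_p,\lambda)$
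\emph{exceptional} if $\lambda$ is a multiple root, modulo $p$, of the minimal
polynomial of $M$ over $\Q$.

\begin{lemma}\label{list}
A symmetric $(0,\pm1)$-matrix of order at most $n$ has at most $n^3\log(2n)$
exceptional points.
\end{lemma}
\begin{proof}
The minimal polynomial has distinct roots, all in $[-n,n]$. Its discriminant is
therefore a nonzero integer of absolute value at most $(2n)^{n^2}$. Each of its
prime divisors contributes at most $n$ points, and other primes contribute none.
\end{proof}

The next lemma is a well-known observation of Freiman.

\begin{lemma}\label{freiman}
Let $B=-B$ be a finite subset of an abelian group. If $|B+B|<\frac32|B|$, then
$B+B$ is a subgroup.
\end{lemma}
\begin{proof}
For $g=a-b$ with $a,b\in B$ we have
$|B\cap(B+g)|=|(B+b)\cap(B+a)|>|B|/2$. So for $g,g'\in B-B$ the sets $B+g$ and
$B+g'$ meet, and $g-g'\in B-B=B+B$.
\end{proof}

\begin{lemma}\label{ideals}
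For each $\varepsilon>0$ we have
$\sum_{\fa}|(R/\fa)^\times|^{-1}=O_\varepsilon(X^\varepsilon)$, where $\fa$ runs
over the ideals of index $X$ in $R$.
\end{lemma}
\begin{proof}
Segal \cite{Se} proved that the sum of $|R/\fa|^{-z}$ over all ideals of finite
index is $\prod_{j\ge1}\zeta(jz-j)$. Hence the number of ideals of index $X$ is
$X$ times the number of abelian groups of order $X$, which is $X^{1+o(1)}$ in
total. Also $|(R/\fa)^\times|=X\prod_\fm(1-|R/\fm|^{-1})$, where $\fm$ runs over
the maximal ideals containing $\fa$, and $\prod_\fm|R/\fm|\le X$. For any
$\eta>0$, all but finitely many maximal ideals of $R$ satisfy
$1-|R/\fm|^{-1}\ge|R/\fm|^{-\eta}$. So $|(R/\fa)^\times|=X^{1-o(1)}$.
\end{proof}

Let $M$ be a finite abelian group. A function $\theta\colon M\to\Q/\Z$ is
\emph{quadratic} if its \emph{polar form} $\theta(g+h)-\theta(g)-\theta(h)$ is
bilinear. Let $\Theta(M)$ be the group of quadratic functions. Let $\alpha(M)$ be
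the number of bilinear forms $\beta\colon M\times M\to\Q/\Z$ that are \emph{skew},
meaning that $\beta(g,h)=-\beta(h,g)$.

\begin{lemma}\label{quad}
Write $M=\bigoplus_a\Z/d_a\Z$, with coordinates $g_a$.

\noindent\textup{(i)} Every symmetric bilinear form is a polar form. The group
$\Theta(M)$ is generated by the functions $g_a/d_a$, $g_ag_b/\gcd(d_a,d_b)$ for
$a<b$, and $g_a^2/(d_a\gcd(2,d_a))$.

\noindent\textup{(ii)} $\alpha(M)/|\Theta(M)|=1/(|M|\,|2M|)$.

\noindent\textup{(iii)} If the radical of the polar form of $\theta$ has index
$t$, then the mean of $\exp(2\pi i\theta)$ has absolute value at most $t^{-1/2}$.
For every $\theta\ne0$ it has absolute value at most $2^{-1/2}$.
\end{lemma}
\begin{proof}
The listed functions generate all characters, and their polar forms generate all
symmetric forms. This gives (i). With $\delta=\prod_{a<b}\gcd(d_a,d_b)$, we get
$|\Theta(M)|=|M|^2\delta$ and
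$\alpha(M)=\delta\prod_a\gcd(2,d_a)=\delta|M|/|2M|$, which gives (ii). For (iii),
the squared absolute value is the mean of
$\exp(2\pi i(\theta(g+h)-\theta(g)))$ over $g$ and $h$. The mean over $g$
vanishes unless $h$ is in the radical. If $t=1$ and $\theta\neq0$, then $\theta$
is a nonzero character and the mean is zero.
\end{proof}

\section{Random extensions of a graph}

\begin{definition}
For a graph $G$, let $\mu(G)$ be the maximum over all points $(F,\lambda)$ of the
nullity of $A(G)-\lambda I$ over $F$.
\end{definition}

\begin{definition}
Let $G_0$ have vertex set $\{1,\ldots,m\}$. Its \emph{random $k$-extension} is the
graph on $\{1,\ldots,m+k\}$ that induces $G_0$ on the first $m$ vertices, and in
which every other pair is an edge independently with probability $1/2$.
\end{definition}

We can now state the main result.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $G_0$ be any
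graph, let $G$ be its random $k$-extension, and let $n$ be the order of $G$. If
$s\ge20\log n$ is an integer and
\[
k\ge\mu(G_0)+Cs^3,
\]
then $G$ is controllable and DGS with probability at least $1-2^{-s/2}$.
\end{theorem}

Taking $s=O(\log m)$, and then taking $G_0=K_1$ with $s$ as large as possible, we
obtain two consequences.

\begin{corollary}
Every graph $G_0$ of order $m\ge2$ is an induced subgraph of a controllable DGS
graph of order $m+\mu(G_0)+O(\log^3m)$.
\end{corollary}

\begin{corollary}
For some $c>0$ and all large $n$, the graph $G(n,1/2)$ is DGS with probability at
least $1-\exp(-cn^{1/3})$.
\end{corollary}

Until the end of Sec.~5 we keep the notation of Theorem \ref{main} and put
\[
r=C_1s^3,\qquad Y=2^{4s},\qquad C=2C_1,
\]
where $C_1$ is a sufficiently large integer. All implied constants are absolute
and independent of $C_1$. Since $n\ge2r$, both $n$ and $s$ may be assumed large.
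We say that an event is \emph{likely} if it fails with probability
$O(2^{-3s/4})$. Note that $n^52^{-s}\le2^{-3s/4}$. For $m\le j\le n$, let $G_j$ be
the subgraph of $G$ induced on the first $j$ vertices, and let $A_j=A(G_j)$.

The first $\mu(G_0)$ new vertices serve only to lower the multiplicities.

\begin{proposition}\label{drop}
It is likely that $\mu(G_j)\le s+2$ for all $j$ with $n-2r\le j\le n$.
\end{proposition}
\begin{proof}
At a given point, let $\nu_j$ be the nullity of $A_j-\lambda I$. Given $G_j$, list
the eigenvalues of $A_j$ in characteristic zero and its exceptional points. By
Lemma \ref{list} the list has at most $n^4$ members. Apply Lemma \ref{odl} to
those with $\nu_j\ge s$. By Lemma \ref{border}, it is likely that for all $j$ and
all listed points
\begin{equation}\label{step}
\nu_{j+1}\le\max(\nu_j-1,s).
\end{equation}
Assume this, and put $b_j=\max(\mu(G_0)-(j-m),s)$. In characteristic zero,
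(\ref{step}) also holds at unlisted points, where $\nu_j=0$. So $\nu_j\le b_j$ in
characteristic zero.

In characteristic $p$ we show by induction that $\nu_j\le b_j+2$. At a point
listed for $G_j$, the inductive step is (\ref{step}). At an unlisted point, the
algebraic multiplicity of $\lambda$ is zero or equals the multiplicity of a real
eigenvalue of $A_j$. Hence $\nu_j\le b_j$ and
$\nu_{j+1}\le b_j+1\le b_{j+1}+2$. Finally, $b_j=s$ when $j\ge n-2r$.
\end{proof}

\section{Eigenvectors of a random extension}

We need eigenvectors with entries in two kinds of $R$-modules. By a
\emph{coefficient module} we mean either a finite $R$-module of order at most $Y$,
or the field $F$ of a point $(F,\lambda)$, with $x$ acting as $\lambda$.

For a finite family $v=(v_i)$ in an abelian group, let $\pi_v$ be the law of
$\sum_ia_iv_i$, where the $a_i$ are independent and uniform in $\{0,1\}$. Put
$\rho(v)=\max_g\pi_v(g)$. We write $v_U$ for the subfamily indexed by $U$. Clearly
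$\rho(v_U)\ge\rho(v)$.

\begin{definition}
A family $v$ of at most $r$ elements of a finite abelian group $H$ is
\emph{spread} in $H$ if, for each nonzero character $\chi$ of $H$, the values
$\chi(v_i)$ are not all equal and $\|\chi(v_i)\|\ge1/4$ for at least $r/10$
indices $i$.
\end{definition}

In particular, the differences $v_i-v_l$ of a spread family generate $H$.

\begin{lemma}\label{mix}
Let $v$ be spread in $H$, where $|H|\le2Y$. There is a set $V_0$ of $O(s)$ indices
such that each nonzero character satisfies $\|\chi(v_i)\|\ge1/4$ for at least
$1000s$ indices $i\in V_0$. For all $g\in H$,
\[
\frac{1-1/n}{|H|}\le\pi_{v_{V_0}}(g)\le\frac{1+1/n}{|H|}.
\]
\end{lemma}
\begin{proof}
Keep each index independently with probability $20000s/r$. With probability at
least $1/2$, at most $40000s$ indices are kept. By Chernoff's bound a given
character fails with probability at most $\exp(-250s)$. So $V_0$ exists. Each
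nontrivial Fourier coefficient of $\pi_{v_{V_0}}$ then has absolute value at most
$(\cos\frac\pi4)^{1000s}\le1/(2nY)$, and Fourier inversion gives the last
assertion.
\end{proof}

There are infinitely many coefficient modules. The next lemma replaces a union
bound over them. Its idea is that a few of the random equations already determine
a short list of candidates.

\begin{lemma}\label{compress}
Let $P$ be a fixed matrix over $R$ with at most $2n$ columns and with nullity at
most $d$ at every point. Let $u_i$ \textup{(}$i\in V$, $|V|\le n$\textup{)} be
independent random rows of the same length. Suppose that all entries have degree
at most $1$ and coefficients of absolute value at most $n^2$. Let $0<\rho\le1$.
Call a vector $z$ over a coefficient module \emph{admissible} if $Pz=0$ and
$\Pr(u_iz=0)\le\rho$ for every $i$. Then the probability that some admissible $z$
satisfies $u_iz=0$ for all $i\in V$ is at most
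\[
2^{O(s(s+d))}\rho^{|V|-d-2}.
\]
\end{lemma}
\begin{proof}
There are at most $Y^2$ abelian groups of order at most $Y$, each with at most
$Y^{\log Y}$ endomorphisms. Induction along a composition series shows that $Pz=0$
has at most $|M|^d$ solutions over a finite module $M$. A union bound therefore
settles the finite coefficient modules.

We turn to fields. For $T\subseteq V$, let $P_T$ be $P$ with the rows $u_i$
($i\in T$) appended. For a prime ideal $\fq$ of $R$, let $\rank_\fq$ denote rank
over the fraction field of $R/\fq$. By some fixed rule, choose a minor
$\Delta(P_T,\fq)\notin\fq$ of $P_T$ of order $\rank_\fq P_T$. A minor of order
zero is $1$.

Suppose that an admissible $z$ over $(F,\lambda)$ satisfies all the equations. Let
$\fp$ be the kernel of the map $R\to F$ sending $x$ to $\lambda$. Choose $T$ with
$|T|\le d$ and $\rank_\fp P_T=\rank_\fp P_V$. Starting from $\fq=(0)$, repeat the
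following step as long as $\rank_\fq P_V>\rank_\fp P_V$. Add at most one index to
$T$ so that $\rank_\fq P_T>\rank_\fp P_T$. Then $\Delta=\Delta(P_T,\fq)$ lies in
$\fp$. Replace $\fq$ by a prime that is minimal over $\fq+(\Delta)$ and contained
in $\fp$.

Since $R$ has Krull dimension $2$, there are at most two steps. At the end
$|T|\le d+2$ and
\[
\rank_\fp P_T=\rank_\fq P_T=\rank_\fq P_V.
\]
Let $\mathcal R$ be the row space of $P_T$ over the fraction field of $R/\fq$.
Every $u_i$ reduces into $\mathcal R$. Moreover, any row $u$ over $R$ that reduces
into $\mathcal R$ satisfies $uz=0$. Indeed, appending $u$ to $P_T$ does not raise
$\rank_\fq$, so it cannot raise $\rank_\fp$. Hence, for this fixed space
$\mathcal R$, an independent copy of $u_i$ reduces into $\mathcal R$ with
probability at most $\rho$.

It remains to count the possible spaces $\mathcal R$. There are $n^{O(d+1)}$
choices for the successive sets $T$. Fix them and condition on the rows that they
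index. Every minor has degree at most $2n$ and coefficients of size
$2^{O(n\log n)}$, and by Mignotte's bound the same is true of its factors. After
the first step $\fq=(g)$, where $g$ is one of the $O(n\log n)$ irreducible factors
of a known minor. After the second step $\fq$ contains $g$ and a known minor
$\Delta\notin(g)$. If $g$ is a prime number, this leaves at most $2n$ choices.
Otherwise $g$ is a primitive polynomial, and $\fq$ contains one of the
$O(n^2\log n)$ prime divisors of the nonzero resultant of $g$ and $\Delta$. Each
of these leaves at most $2n$ choices.

So there are $n^{O(1)}$ candidates for $\mathcal R$. We need consider only those
that receive each $u_i$ with probability at most $\rho$. Each of them receives all
the remaining rows with probability at most $\rho^{|V|-d-2}$.
\end{proof}

The following proposition is the heart of the paper. It says that an eigenvector
whose random subset sums are concentrated must be evenly distributed over a small
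finite group.

\begin{proposition}\label{structure}
Let $A$ be the adjacency matrix of the random $r$-extension of a fixed graph with
$\mu\le s+2$, and suppose that $A$ has order at most $n$. Let $K$ be the set of
new vertices. With probability at least $1-2^{-s}$ the following holds for every
coefficient module $M$. If $\tau\in M$ and a nonzero vector $y$ over $M$ satisfy
\begin{equation}\label{eig}
Ay=xy+\tau e\qquad\text{and}\qquad\rho(y_K)\ge1/Y,
\end{equation}
then the entries of $y$ generate a finite group $H$ of order at most
$2/\rho(y_K)$, and $y_K$ is spread in $H$.
\end{proposition}
\begin{proof}
Let $\Omega$ be the set of old vertices, and let $y$ satisfy (\ref{eig}).

\smallskip\noindent\emph{Step 1: a small set containing most entries of $y_K$.}
For $U\subseteq K$ put $h(U)=\|\pi_{y_U}\|_2^2$, so that
$h(U)\ge\rho(y_U)^2\ge Y^{-2}$. Build $U_1\subseteq K$ from the empty set by
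adding one index at a time, as long as some index multiplies $h$ by less than
$0.99$. Build $U_2\subseteq K\setminus U_1$ from the empty set in the same way.
Put $U=U_1\cup U_2$ and $V=K\setminus U$. Then $|U|=O(s)$ and $|V|\ge0.99r$.

Write $\pi_a=\pi_{y_{U_a}}$, let $\pi_a^g$ be its translate by $g$, and define
\[
B=\{g\in M:\ \|\pi_a-\pi_a^g\|_2\le0.2\|\pi_a\|_2\text{ for }a=1,2\}.
\]
Then $B=-B$. For $i\in V$ we have
$h(U_a\cup\{i\})=h(U_a)-\frac14\|\pi_a-\pi_a^{y_i}\|_2^2$, and so $y_i\in B$.

For $g\in B+B$ the triangle inequality gives
$\langle\pi_a,\pi_a^g\rangle\ge0.92\,h(U_a)$. The sum of these inner products over
all $g\in M$ is $1$, so $|B+B|\,h(U_a)\le1.09$. By the Cauchy--Schwarz inequality,
$\rho(y_U)\le\sqrt{h(U_1)h(U_2)}$. Therefore
\begin{equation}\label{size}
|B+B|\,\rho(y_U)\le1.09.
\end{equation}
Each element of $B$ is a difference of two points in the support of $\pi_1$. It
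is thus a combination of the entries of $y_U$ with coefficients in $\{0,\pm1\}$.

\smallskip\noindent\emph{Step 2: types.}
The \emph{type} of $y$ consists of $U_1$, $U_2$ and the set of integral vectors
$c\in[-6,6]^U$ with $\sum_l c_ly_l=0$. The type determines $\rho(y_U)$. It also
determines $B$ and $B+B$, as sets of coefficient vectors up to equality of their
values, and it determines the group law of $B+B$ when this set is a subgroup. For
each type, fix one coefficient vector in $[-2,2]^U$ for each element of $B+B$.

The set of relations $c$ is determined by the lattice that it generates. By
Hadamard's inequality, a maximal independent set of relations generates a
sublattice of index at most $(6\sqrt{|U|})^{|U|}$. Each further relation that is
needed at least halves the index. So $O(s\log s)$ relations generate the lattice,
and there are $2^{O(s^3)}$ types.

Fix a type and a choice of $y_V\in B^V$. Substitute for $y_V$ in the first
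equation of (\ref{eig}). This gives a linear system over $R$ in the unknown
$z=(y_U,y_\Omega,\tau)$. Write the equations indexed by $\Omega$ as $Pz=0$. The
columns of $P$ belonging to $y_\Omega$ form $A_{\Omega,\Omega}-xI$, so $P$ has
nullity at most $|U|+s+3=O(s)$ at every point. Write the equation indexed by
$i\in V$ as $u_iz=0$.

Condition on all edges except those between $V$ and $U$. Then $P$ is fixed, the
$u_i$ are independent, and $\Pr(u_iz=0)\le\rho(y_U)$. By Lemma \ref{compress} and
$\rho(y_U)\ge1/Y$, a solution with the given type and the given $y_V$ exists with
probability at most
\begin{equation}\label{each}
2^{O(s^2)}\rho(y_U)^{|V|}.
\end{equation}

\smallskip\noindent\emph{Step 3: three unlikely cases.}
Fix a type. If $|B+B|<\frac32|B|$, then $H=B+B$ is a subgroup by Lemma
\ref{freiman}, and $|H|\le2/\rho(y_K)\le2Y$ by (\ref{size}).

\smallskip\noindent\textbf{Case 1}: $|B+B|\ge\frac32|B|$.

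By (\ref{size}), $|B|\rho(y_U)\le0.73$. The sum of (\ref{each}) over
$y_V\in B^V$ is at most $2^{O(s^2)}0.73^{|V|}$.

\smallskip\noindent\textbf{Case 2}: $H=B+B$ is a subgroup, and $y_V$ is not spread
in $H$.

A nonzero character satisfies $\|\chi(g)\|\ge1/4$ for at least $2/5$ of the
elements $g\in H$. It is constant on the entries of a uniformly random member of
$H^V$ with probability at most $2^{1-|V|}$. By Hoeffding's inequality, the
proportion of $H^V$ that is not spread is therefore at most
$2|H|\exp(-0.17r)$. By (\ref{size}), the sum of (\ref{each}) over these $y_V$ is
at most $2^{O(s^2)}\exp(-0.17r)\,1.09^r$.

\smallskip\noindent\textbf{Case 3}: $H=B+B$ is a subgroup, $y_V$ is spread in $H$,
and $y_l\notin H$ for some $l\in U\cup\Omega$.

Here we condition differently. Fix $y_V$, take $V_0\subseteq V$ from Lemma
\ref{mix}, and put $V_1=V\setminus V_0$. Condition on all edges except those
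between $V_1$ and $U\cup V_0\cup\Omega$ and those between $V_0$ and $\Omega$. The
rows $u_i$ with $i\in V_1$ are independent. In the sum $u_iz$, the terms coming
from outside $V_0$ add up to an element of $H$ with probability at most $1/2$,
because $y_l\notin H$. The terms coming from $V_0$ are nearly uniform on $H$.
Hence $\Pr(u_iz=0)\le0.6/|H|$.

Let $\sigma=A_{\Omega,V}\,y_V\in H^\Omega$. For each possible value $\sigma_0$ of
$\sigma$, substitute the fixed coefficient vectors of its entries. The equations
indexed by $\Omega$ then become $P(\sigma_0)z=0$, where $P(\sigma_0)$ is a fixed
matrix of nullity $O(s)$ at every point. Let $\mathcal E(\sigma_0)$ be the event
of Lemma \ref{compress} for this matrix, the rows $u_i$ ($i\in V_1$), and
$\rho=0.6/|H|$.

The event $\mathcal E(\sigma_0)$ does not depend on the edges between $V_0$ and
$\Omega$. Given all other edges, Lemma \ref{mix} shows that $\sigma=\sigma_0$ has
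probability at most $3|H|^{-|\Omega|}$. So a solution with the given $y_V$ exists
with probability at most
\[
3\max_{\sigma_0}\Pr(\mathcal E(\sigma_0))\le2^{O(s^2)}(0.6/|H|)^{|V|}.
\]
The sum over $y_V$ is at most $2^{O(s^2)}0.6^{|V|}$.

\smallskip
Summing over types, we see that one of the three cases occurs with probability at
most $2^{O(s^3)}\exp(-r/20)\le2^{-s}$. If none occurs, then every nonzero solution
has all its entries in $H$, and $y_V$ is spread in $H$. Hence $y_K$ is spread in
$H$ and generates it.
\end{proof}

Call a point $(F,\lambda)$ \emph{large} if $F=\overline{\Q}$, or if
$F=\overline{\F}_p$ and $|\F_p(\lambda)|>2^{s+1}$.

\begin{corollary}\label{anti}
Assume the conclusion of Proposition \ref{structure}. At a large point, every
nonzero $y$ with $(A-\lambda I)y\in Fe$ satisfies $\rho(y_K)<2^{-s}$.
\end{corollary}
\begin{proof}
Otherwise the entries of $y$ generate a nonzero subgroup $H$ of $F$ with
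$|H|\le2^{s+1}$, and so do their differences. In particular $F$ has positive
characteristic $p$. Since $\lambda(y_i-y_l)=(Ay)_i-(Ay)_l\in H$, we have
$\lambda H\subseteq H$. So $H$ is a nonzero vector space over $\F_p(\lambda)$,
which contradicts the bound on $|H|$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Call $G_j$ \emph{good} if $\mu(G_j)\le s+2$ and $A_j$ satisfies the conclusion of
Proposition \ref{structure} with respect to its last $r$ vertices. Apply that
proposition conditionally on $G_{j-r}$. Together with Proposition \ref{drop}, this
shows that it is likely that $G_j$ is good for all $n-3s\le j\le n$. From now on
$A=A(G)$, and $K$ is the set of the last $r$ vertices of $G$.

We first express the denominators of $Q$ in terms of eigenvectors. Let $Q$ be a
rational orthogonal matrix such that $Qe=e$ and $Q^\T AQ$ is integral. The lattice
$L=Q\Z^n$ contains $e$, is invariant under $A$, and has integral inner products.
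Put
\[
N(Q)=(L+\Z^n)/\Z^n\subseteq(\Q/\Z)^n.
\]
This is a finite $R$-module, with $x$ acting as $A$. If $N(Q)=0$, then $Q$ is
integral and hence is a permutation matrix.

For an ideal $\fa$ of finite index, let $M_\fa=\operatorname{Hom}(R/\fa,\Q/\Z)$,
with its natural $R$-module structure. The characters of $M_\fa$ are the
evaluations at the elements of $R/\fa$.

\begin{lemma}\label{iso}
Let $q\in N(Q)$ have annihilator $\fa$. Define $y\in M_\fa^n$ by
$y_i(f)=(f(A)q)_i$. Then $Ay=xy$, the entries of $y$ generate the group $M_\fa$,
and
\begin{equation}\label{theta}
\sum_{i=1}^n\theta(y_i)=0\qquad\text{for all }\theta\in\Theta(M_\fa).
\end{equation}
\end{lemma}
\begin{proof}
We have $(Ay)_i(f)=(Af(A)q)_i=y_i(xf)$, so $Ay=xy$. Evaluation at $f$ kills all
the $y_i$ only if $f\in\fa$, so the $y_i$ generate $M_\fa$.

Choose coordinates $g_a$ as in Lemma \ref{quad}. The character $g_a/d_a$ is
evaluation at some $f$. Lifting $f(A)q$ to $L$ and multiplying by $d_a$, we get a
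vector $z_a\in\Z^n\cap d_aL$ whose $i$-th entry is congruent to $g_a(y_i)$ modulo
$d_a$. Then $d_a\mid e^\T z_a$ and $d_ad_b\mid z_a^\T z_b$ for all $a$ and $b$.
This proves (\ref{theta}) for each generator in Lemma \ref{quad}(i).
\end{proof}

\subsection{The case of large residue fields}

The aim of this subsection is the following result.

\begin{proposition}\label{large}
It is likely that $G$ is controllable and that, for every $Q$ as above, all simple
submodules of $N(Q)$ have order at most $2^{s+1}$.
\end{proposition}

To each point $(F,\lambda)$ we attach a space $E_j(\lambda)\subseteq F^j$ and a
quadratic form $\omega$. If the characteristic is not $2$, put
\[
E_j(\lambda)=\ker(J-2A_j+2\lambda I),\qquad\omega(y)=y^\T y.
\]
In characteristic $2$, put
\[
E_j(\lambda)=\{y:\ e^\T y=0,\ (A_j-\lambda I)y\in Fe\},\qquad
\omega(y)=\sum_{i<l}y_iy_l,
\]
and identify $E_j(\lambda)$ with the kernel of
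$\left(\begin{smallmatrix}0&e^\T\\e&A_j-\lambda I\end{smallmatrix}\right)$. In
both cases, passing from $j$ to $j+1$ borders a symmetric matrix as in Lemma
\ref{border}. Also, every $y\in E_j(\lambda)$ satisfies
$(A_j-\lambda I)y\in Fe$. In particular $\dim E_j(\lambda)\le s+3$ when $G_j$ is
good. A nonzero vector $y$ is \emph{isotropic} if $\omega(y)=0$.

\begin{lemma}\label{two}
Let $F=\overline{\F}_2$. It is likely that, for each $j$ with $n-2s\le j\le n$, at
most $3n$ of the spaces $E_j(\lambda)$ contain an isotropic vector.
\end{lemma}
\begin{proof}
For odd $j$ we have $e^\T e=1$, and $\Pi=I+J$ is the orthogonal projection onto
$e^\perp$. The spaces $E_j(\lambda)$ are then the eigenspaces of $\Pi A_j$ on
$e^\perp$, so fewer than $n$ of them are nonzero.

Let $j$ be even, and condition on a good $G_{j-1}$. Let $\bar A$ be the
self-adjoint operator $\Pi A_{j-1}$ on $e^\perp\subset F^{j-1}$. Its eigenspaces
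have dimension at most $s+3$. Let $b$ be the neighborhood vector of vertex $j$.
Then $c=\Pi(A_{j-1}e+b)$ is uniform on $e^\perp\cap\F_2^{j-1}$.

Suppose that $\lambda$ is not an eigenvalue of $\bar A$. Applying $\Pi$ to the
first $j-1$ equations shows that each vector of $E_j(\lambda)$ is a multiple of
$(e+z,1)$, where $z=(\lambda-\bar A)^{-1}c$. On $e^\perp$ the polar form of
$\omega$ is $u^\T u'$, and $u^\T u=u^\T\bar Au=0$. So the vectors $\bar A^ic$ are
mutually orthogonal. Expanding in powers of $1/\lambda$, we obtain
\[
\omega(e+z,1)=\omega(e,1)+\omega(z)
=\omega(e,1)+\sum_{i\ge0}\omega(\bar A^ic)\lambda^{-2i-2}.
\]
This is a rational function of $\lambda$ of degree at most $2n$. It has at most
$2n$ zeros unless $\omega(\bar A^ic)=0$ for all $i$.

For nonzero $(a_0,\ldots,a_{s-1})\in\F_2^s$, the function
$c\mapsto\sum a_i\omega(\bar A^ic)$ has polar form
$c^\T(\sum a_i\bar A^{2i})c'$. The rank of this form is at least
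$j-2-2s(s+3)\ge2s$. By Lemma \ref{quad}(iii) and Fourier inversion on $\F_2^s$,
the probability that $\omega(\bar A^ic)=0$ for all $i<s$ is at most
$2\cdot2^{-s}$.
\end{proof}

Let $Z_j$ be the set of large points of positive characteristic at which
$E_j(\lambda)$ contains an isotropic vector.

\begin{lemma}\label{lines}
It is likely that $J-2A$ has $n$ distinct real eigenvalues, that $|Z_n|\le n^4$,
and that $E_n(\lambda)$ contains at most two isotropic lines at each point of
$Z_n$.
\end{lemma}
\begin{proof}
Suppose that $G_j$ is good, and take a list of at most $n^4$ large points,
determined by $G_j$, at which $E_j(\lambda)\ne0$. Choose a nonzero vector in each
of these spaces. By Corollary \ref{anti}, with probability at least
$1-n^42^{-s}$ the new column is orthogonal to none of the chosen vectors. Lemma
\ref{border} then gives
\begin{equation}\label{down}
\dim E_{j+1}(\lambda)=\dim E_j(\lambda)-1
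\end{equation}
at every listed point.

First list the points of characteristic zero with $E_j(\lambda)\ne0$, for each
$n-3s\le j<n$. It is then likely that
$\dim E_{j+1}(\lambda)\le\max(\dim E_j(\lambda)-1,1)$ throughout this range. So
$J-2A_j$ has distinct real eigenvalues for all $j\ge n-2s+2$.

An eigenvector of a symmetric matrix that belongs to a simple root of the
characteristic polynomial is not orthogonal to itself. Hence, for these $j$, a
point $(F,\lambda)\in Z_j$ of odd characteristic gives an exceptional point
$(F,-2\lambda)$ of $J-2A_j$. By Lemmas \ref{list} and \ref{two}, it is likely that
$|Z_j|\le n^4$ for all $j\ge n-2s+2$. It is therefore also likely that
(\ref{down}) holds at all points of $Z_j$, for $n-2s+2\le j<n$.

Assume all this, and suppose that $E_n(\lambda)$ contains three isotropic lines at
a point of $Z_n$. Then either $\dim E_n(\lambda)\ge3$, or $E_n(\lambda)$ is a
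plane on which $\omega$ vanishes. As $F$ is algebraically closed, in both cases
there is an isotropic vector with last entry zero. Deleting this entry shows that
the point lies in $Z_{n-1}$. By (\ref{down}), $\dim E_{n-1}(\lambda)\ge3$.
Repeating the argument gives $\dim E_{n-t}(\lambda)\ge t+2$ for $t\le s+2$. For
$t=s+2$ this contradicts the bound $s+3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{large}]
If $G$ is not controllable, then $A$ has an eigenvector over $\overline{\Q}$ that
is orthogonal to $e$.

Next suppose that some $N(Q)$ has a simple submodule $R/\fm$ of order greater than
$2^{s+1}$. The $R$-module $M_\fm$ is isomorphic to the field $R/\fm$. So Lemma
\ref{iso} gives an eigenvector $y$ of $A$ at a large point. Applying (\ref{theta})
to characters gives $e^\T y=0$. For a character $\chi$ of $R/\fm$, take a
quadratic function $\theta$ with polar form $\chi(gh)$. Then
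\[
0=\theta\Bigl(\sum_iy_i\Bigr)
=\sum_i\theta(y_i)+\chi\Bigl(\sum_{i<l}y_iy_l\Bigr)
=\chi\Bigl(\sum_{i<l}y_iy_l\Bigr).
\]
Thus $\sum_{i<l}y_iy_l=0$, and hence $y^\T y=0$ as well. So $y$ is isotropic.

Call an eigenvector at a large point \emph{bad} if it is orthogonal to $e$ and,
in positive characteristic, is isotropic. It suffices to show that $A$ is likely
to have no bad eigenvector.

Let $u$ be the indicator vector of a uniformly random subset of $K$, independent
of $G$. Let $G^*$ be obtained by Seidel switching, that is, by complementing all
pairs with exactly one end in this subset. The graph $G^*$ has the same
distribution as $G$, so we may work with $A^*=A(G^*)$. Condition on a good $G$
that satisfies the conclusion of Lemma \ref{lines}.

If the characteristic is not $2$, then $J-2A^*=D(J-2A)D$, where $D$ is diagonal
with entries $1-2u_i$. A bad eigenvector of $A^*$ therefore has the form $Dy$,
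where $y\in E_n(\lambda)$ and $2u^\T y=e^\T y$. Note that
$\omega(Dy)=\omega(y)$.

In characteristic $2$ we have $A^*=A+ue^\T+eu^\T$. A bad eigenvector $y$ of $A^*$
therefore lies in $E_n(\lambda)$ and satisfies $(A-\lambda I)y=(u^\T y)e$.

In all cases $y$ spans one of at most $n+2n^4$ lines determined by $G$, and
$u^\T y$ must take a value determined by $G$ and $y$. By Corollary \ref{anti}, the
probability that this happens for one of the lines is at most $3n^42^{-s}$.
\end{proof}

\subsection{The case of small residue fields}

Small simple submodules cannot be excluded one at a time. Instead we show that
they cannot combine to form a large cyclic submodule. This needs a sharp estimate
for the random block $A_{K,K}$.

\begin{lemma}\label{fourier}
Let $v\in H^K$ be spread in $H$, where $|H|\le Y$. For every $w\in H^K$,
\[
\Pr(A_{K,K}\,v=w)\le2\alpha(H)|H|^{-r}.
\]
\end{lemma}
\begin{proof}
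For a family $\psi=(\psi_i)_{i\in K}$ of characters, put
\[
t_{il}=\psi_i(v_l)+\psi_l(v_i),\qquad\Phi(\psi)=\prod_{i<l}|\cos\pi t_{il}|.
\]
By Fourier inversion the probability is at most $|H|^{-r}\sum_\psi\Phi(\psi)$.

Take $V_0$ from Lemma \ref{mix}, and fix $\psi_l$ for $l\in V_0$. Let
$i\notin V_0$. Two different choices of $\psi_i$ differ by at least $1/4$ at
$1000s$ or more of the $v_l$ with $l\in V_0$. So all choices but at most one have
$\|t_{il}\|\ge1/8$ for at least $500s$ indices $l\in V_0$. Hence
\[
\sum_{\psi_i}\prod_{l\in V_0}|\cos\pi t_{il}|^{1/2}
\le1+Y(\cos\tfrac\pi8)^{250s}\le1+1/n,
\]
and consequently
\begin{equation}\label{half}
\sum_\psi\Phi(\psi)^{1/2}\le|H|^{|V_0|}(1+1/n)^r=2^{O(s^2)}.
\end{equation}

Call $\psi$ \emph{special} if there is a skew form $\beta$ with
$\psi_i=\beta(v_i,\cdot)$ for all $i$. We claim that, for a small absolute
constant $c>0$, every $\psi$ with $\sum_{i<l}\|t_{il}\|^2<cr/s$ is special.

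Consider an integral relation $\sum\varepsilon_iv_i=0$ with
$\sum\varepsilon_i^2\le4|V_0|+1$, and put $\chi=\sum\varepsilon_i\psi_i$. For $l$
outside the support of $\varepsilon$ we have
$\chi(v_l)=\sum_i\varepsilon_it_{il}$. If $\chi\ne0$, then
$\|\chi(v_l)\|\ge1/4$ for at least $r/10-O(s)$ such $l$. For each of them, the
Cauchy--Schwarz inequality gives
$\sum_{i\ne l}\|t_{il}\|^2\ge1/(64|V_0|+16)$. This contradicts the assumption on
$\psi$, so $\chi=0$.

By Lemma \ref{mix}, each $g\in H$ can be written as $\sum_{l\in V_0}a_lv_l$ with
$a_l\in\{0,1\}$. Fix one such expression and put $\Psi(g)=\sum a_l\psi_l$. The
preceding paragraph shows that $\Psi$ is additive and that $\Psi(v_i)=\psi_i$. Put
$\beta(g,h)=\Psi(g)(h)$. For fixed $i$, the character
$\beta(v_i,\cdot)+\beta(\cdot,v_i)$ takes the value $t_{il}$ at $v_l$. Since $v$
is spread, the assumption on $\psi$ forces this character to vanish. The $v_i$
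generate $H$, so $\beta$ is skew. This proves the claim.

The special $\psi$ contribute at most $\alpha(H)$ to $\sum\Phi(\psi)$. Since
$|\cos\pi t|\le\exp(-2\|t\|^2)$, the claim and (\ref{half}) show that the others
contribute at most $2^{O(s^2)}\exp(-cC_1s^2)\le1$.
\end{proof}

\begin{proposition}\label{small}
It is likely that no $N(Q)$ has a cyclic submodule of order $X$ with
$2^{s+1}<X\le Y$.
\end{proposition}
\begin{proof}
Fix an ideal $\fa$ of index $X$ in this range, and write $M=M_\fa$. We estimate
the expected number of $y\in M^n$ such that $Ay=xy$, (\ref{theta}) holds, and
$y_K$ is spread in $M$.

Fix $y$ with $y_K$ spread, and condition on $G_{n-r}$. The $n-r$ equations indexed
by vertices outside $K$ depend on disjoint sets of the remaining edges. By Lemma
\ref{mix}, each holds with probability at most $(1+1/n)/X$. Once those edges are
known, the other $r$ equations prescribe $A_{K,K}\,y_K$. By Lemma \ref{fourier},
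\[
\Pr(Ay=xy)\le6\alpha(M)X^{-n}.
\]
Averaging $\exp(2\pi i\sum_l\theta(y_l))$ over $\theta\in\Theta(M)$ detects
(\ref{theta}). By Lemma \ref{quad}(iii), the proportion of $M^n$ that satisfies
(\ref{theta}) is thus at most $|\Theta(M)|^{-1}+2^{-n/2}$. This is at most
$2/|\Theta(M)|$, because $|\Theta(M)|=2^{O(s^2)}$. By Lemma \ref{quad}(ii), the
expected number is at most $12/(X|2M|)\le12/(XX')$, where $X'$ is the largest odd
divisor of $X$.

Now suppose that $G$ is good and that some $N(Q)$ has a submodule isomorphic to
$R/\fa$. By Lemma \ref{iso}, its $|(R/\fa)^\times|$ generators give distinct
vectors $y$. Each has $\rho(y_K)\ge1/X\ge1/Y$, so $y_K$ is spread in $M$. Thus all
of them are counted above. By Markov's inequality and Lemma \ref{ideals} with
$\varepsilon=1/8$, the probability that this occurs for some $\fa$ is at most a
constant times
\[
\sum_{X>2^{s+1}}\frac{X^{1/8}}{XX'}\le2^{-3s/4}\sum_{X\ge1}\frac1{X^{1/8}X'}.
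\]
The last series converges, as one sees by writing $X=2^aX'$.
\end{proof}

We now put the two cases together.

\begin{proof}[Proof of Theorem \ref{main}]
With probability $1-O(2^{-3s/4})\ge1-2^{-s/2}$, the graph $G$ is good and
satisfies the conclusions of Propositions \ref{large} and \ref{small}. Assume
this. Then $G$ is controllable. Let $G'$ be generalized cospectral with $G$, and
let $Q$ be the rational matrix given by Theorems \ref{jn} and \ref{wx}.

We claim that every cyclic submodule of $N(Q)$ has order at most $2^{s+1}$.
Otherwise, take a counterexample $Rq$ of least order. Let $\fm=(p,g(x))$ be a
maximal ideal containing the annihilator of $q$. The finite module $Rq$ has a
submodule isomorphic to $R/\fm$, so $|R/\fm|\le2^{s+1}$ by Proposition
\ref{large}. Also $\fm q$ is the sum of the proper cyclic submodules generated by
$pq$ and $g(A)q$. By minimality,
\[
|Rq|=|R/\fm|\,|\fm q|\le2^{3(s+1)}\le Y.
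\]
This contradicts Proposition \ref{small} and proves the claim.

Suppose that some column of $Q$ is not integral, and let $q\ne0$ be its class in
$N(Q)$. The column is a unit vector, so $\sum_i\|q_i\|^2\le1$. Take $\fa$ and $y$
as in Lemma \ref{iso}. By the claim, $|M_\fa|\le Y$, and hence
$\rho(y_K)\ge1/Y$. As $G$ is good, $y_K$ is spread in $M_\fa$. Evaluation at $1$
is a nonzero character that sends $y_i$ to $q_i$. Therefore
$\sum_i\|q_i\|^2\ge r/160>1$, a contradiction.

So $Q$ is integral, and hence it is a permutation matrix. Thus $G'$ is isomorphic
to $G$.
\end{proof}

\section{Some examples}

The first two examples give ways of bounding $\mu$. The third shows how far
Theorem \ref{main} can be from optimal.

\begin{example}
Color a set $Z$ of vertices. Whenever a colored vertex has exactly one uncolored
neighbor, color that neighbor. If all vertices are eventually colored, then $Z$ is
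called a \emph{zero forcing set} \cite{AIM}. Over any field, a solution of
$A(G_0)y=\lambda y$ that vanishes on such a set vanishes everywhere. So
$\mu(G_0)\le|Z|$, and $|Z|+O(\log^3n)$ random vertices make $G_0$ DGS with high
probability. One can take $|Z|=\ell$ for a tree with $\ell$ leaves, and
$|Z|=\min(a,b)$ for the $a\times b$ grid.
\end{example}

\begin{example}
Let $G_0$ belong to the family $\mathcal F_m$ of almost controllable graphs
studied in \cite{WLW}. Its walk matrix $W$ has rank at least $m-2$ in every
characteristic other than $2$, and rank $\lceil m/2\rceil$ in characteristic $2$.
We show that $\mu(G_0)\le3$. Write $A=A(G_0)$.

Eigenvectors orthogonal to $e$ lie in $\ker W^\T$. This gives the bound when the
characteristic is not $2$. In characteristic $2$, let $\mathcal W$ be the column
space of $W$. It is a cyclic $A$-module, so it meets each eigenspace in at most a
line. Since $e^\T A^je$ is even for $j\ge1$, the space $\mathcal W^\perp$ contains
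$\mathcal W$ for even $m$ and contains $A\mathcal W$ for odd $m$. Comparing
dimensions gives $\ker W^\T=\mathcal W^\perp\subseteq\mathcal W$. So the
eigenspaces have dimension at most $2$.

It is shown in \cite{WLW} that a member of $\mathcal F_m$ need not be DGS. By
Theorem \ref{main}, every member becomes DGS with high probability when
$O(\log^3m)$ random vertices are added.
\end{example}

\begin{example}
Let $G_0$ be the edgeless graph of order $m$, so that $\mu(G_0)=m$. Its random
$k$-extension has adjacency matrix
$\left(\begin{smallmatrix}0&B^\T\\B&A'\end{smallmatrix}\right)$, where $B$ is a
$k\times m$ matrix. The diagonal of $BB^\T$ is $Be$. So $BB^\T$ determines the
Gram matrix of $e$ and the rows of $B$. By Theorem \ref{jn}, two extensions with
the same $A'$ and the same $BB^\T$ are generalized cospectral.

There are at most $(m+1)^{k^2}$ possible matrices $BB^\T$, and an isomorphism
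class contains at most $n!$ labelled graphs. Hence
\[
\Pr(G\text{ is DGS})\le\frac{(m+1)^{k^2}\,n!}{2^{km}}\le2^{-km/8}
\qquad\text{when}\quad4\log n\le k\le\frac{m}{2\log(m+1)}.
\]
Thus the term $\mu(G_0)$ in Theorem \ref{main} cannot be replaced by
$\mu(G_0)/(3\log n)$, even if controllability is dropped from the conclusion.
\end{example}

\begin{thebibliography}{99}
\bibitem{AIM} AIM Minimum Rank--Special Graphs Work Group, Zero forcing sets and
the minimum rank of graphs, Linear Algebra Appl. 428 (2008) 1628--1648.
\bibitem{vDH} E. R. van Dam, W. H. Haemers, Which graphs are determined by their
spectrum?, Linear Algebra Appl. 373 (2003) 241--272.
\bibitem{JN} C. R. Johnson, M. Newman, A note on cospectral graphs, J. Combin.
Theory Ser. B 28 (1980) 96--103.
\bibitem{LVW} N. Lvov, A. Van Werde, On the satisfaction frequency of spectral
characterization conditions, arXiv:2603.26932.
\bibitem{NW} H. H. Nguyen, M. M. Wood, Random integral matrices: universality of
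surjectivity and the cokernel, Invent. Math. 228 (2022) 1--76.
\bibitem{Od} A. M. Odlyzko, On subspaces spanned by random selections of $\pm1$
vectors, J. Combin. Theory Ser. A 47 (1988) 124--133.
\bibitem{Se} D. Segal, Ideals of finite index in a polynomial ring, Quart. J.
Math. Oxford 48 (1997) 83--92.
\bibitem{TV} T. Tao, V. Vu, Inverse Littlewood--Offord theorems and the condition
number of random discrete matrices, Ann. of Math. 169 (2009) 595--632.
\bibitem{W17} W. Wang, A simple arithmetic criterion for graphs being determined
by their generalized spectra, J. Combin. Theory Ser. B 122 (2017) 438--451.
\bibitem{WLW} W. Wang, F. Liu, W. Wang, Generalized spectral characterizations of
almost controllable graphs, arXiv:2010.15888.
\bibitem{WX} W. Wang, C.-X. Xu, A sufficient condition for a family of graphs
being determined by their generalized spectra, European J. Combin. 27 (2006)
826--840.
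\bibitem{Wood} M. M. Wood, The distribution of sandpile groups of random graphs,
J. Amer. Math. Soc. 30 (2017) 915--958.
\bibitem{X} Z. Xiang, Almost all graphs are determined by their generalized
spectrum, arXiv:2610.11047.
\end{thebibliography}
\end{document}
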